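# A short proof of the deleted product criterion for compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov and Shchepin proved that for $2m>3n+3$ an $n$-dimensional compact metric space $X$ embeds in $\mathbb R^m$ if and only if $X\times X\setminus\Delta$ admits an equivariant map to $S^{m-1}$. We give a short, self-contained proof that builds the embedding one coordinate at a time. It uses no piecewise linear topology, no algebraic topology, and no form of the Haefliger–Weber theorem. It also covers the case $2m=3n+3$. In particular, the van Kampen obstruction is complete for $3$-dimensional compacta in $\mathbb R^6$, which answers a question of Melikhov and Shchepin.

## 1. Introduction

Let $\widetilde X=\{(x,y)\in X\times X: x\ne y\}$. A continuous map $\varphi:\widetilde X\to S^{m-1}$ is *equivariant* if $\varphi(y,x)=-\varphi(x,y)$. Every embedding $F:X\to\mathbb R^m$ gives such a map,
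$$\widetilde F(x,y)=\frac{F(x)-F(y)}{|F(x)-F(y)|}.$$

**Theorem.** *Let $X$ be a compact metric space with $\dim X\le n$, and let $2m\ge 3n+3$. Then $X$ embeds in $\mathbb R^m$ if and only if there is an equivariant map $\varphi:\widetilde X\to S^{m-1}$. Moreover, every such $\varphi$ is equivariantly homotopic to $\widetilde F$ for some embedding $F$.*

### Previous results

For $2m\ge 3n+3$, the criterion is due to Haefliger [H] for smooth embeddings of manifolds and to Weber [W] for PL embeddings of polyhedra. It fails for $n=2$, $m=4$, even for polyhedra [FKT].

For compacta it was proved by Melikhov and Shchepin [MS] under the assumption $2m>3n+3$. They ask whether it holds for $n=3$, $m=6$ [MS, Problem 2.5].

Their proof writes $X$ as an inverse limit of polyhedra. It then modifies the bonding maps and the polyhedra until an obstruction on the mapping telescope vanishes. Finally it applies the absolute and relative Haefliger–Weber theorems and results on PL pseudo-isotopies. The argument is written out for $m=2n$, and the general case is obtained by adapting it to equivariant stable cohomotopy.

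I know of no other proof for compacta. Parsa and Skopenkov [PS] simplified the proofs of some polyhedral corollaries of [MS], using Weber's theorem.

### What is new

The main contribution is the proof in Sections 2 and 3. Its tools are partitions of unity, Baire's theorem and one count of transcendence degree. It also gives the case $2m=3n+3$ for compacta, which is new. The embeddings are topological, so we do not recover the smooth or PL conclusions of [H, W].

Section 4 deduces the obstruction-theoretic statements of [MS] in the larger range. It is not needed for the Theorem.

### The idea and its sources

Regard $\varphi$ as a list of $m$ antisymmetric functions $\Phi_1,\dots,\Phi_m$ on $X\times X$ with no common zero off the diagonal. We replace them, one at a time, by functions of the form $f(x)-f(y)$.

Since $2(m-1)>3n$, in general position the common zeros of the $\Phi_j$ with $j\neq i$ match each point of $X$ with at most one other point. The sign of $\Phi_i$ orders each matched pair. Any continuous $f$ that strictly respects these orders can be used to replace $\Phi_i$.

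Replacing coordinates one at a time is the "removal of singularities" method of Gromov and Eliashberg [GE], which gives a proof of Haefliger's smooth theorem [Sz]. The ease of lifting a generic map without triple points to an embedding is noted in [M, §1].

For compacta, the difficulty is to stay in general position. Matched pairs may accumulate everywhere along the diagonal, so $f$ cannot be perturbed freely. The new ingredient is a combinatorial form of general position, *sparsity*, which can be kept through each replacement.

Three other classical ideas appear. The use of Baire's theorem follows Hurewicz (see [HW, Ch. V]). General position by algebraic independence goes back to Roberts [R] and Berkowitz and Roy [BR]. Step 2 of Section 3 is in the spirit of Nachbin's results on monotone functions [N].

### Conventions

Fix $X$, $n$, $m$ as in the Theorem, and let $d$ be the metric. We use the dimension hypothesis only through the inequalities
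$$2(m-1)>3n\qquad\text{and}\qquad m-2\ge n.$$
The second follows from the first.

Function spaces carry the uniform norm, and $C(X)$ is the space of continuous real functions on $X$. A continuous map $\Phi:X\times X\to\mathbb R^p$ is *odd* if $\Phi(y,x)=-\Phi(x,y)$. An odd map is *nonsingular* if it vanishes only on the diagonal. Put
$$\delta f(x,y)=f(x)-f(y),\qquad D_\varepsilon=\{(x,y):d(x,y)\ge\varepsilon\}.$$
A subset of $X$ is *$\varepsilon$-separated* if its distinct points are at distance at least $\varepsilon$.

## 2. General position

Let $\psi$ be an odd real function and let $V\subset X$ be finite. Consider the graph on $V$ in which distinct points $x,y$ are joined when $\psi(x,y)=0$. Let $r(\psi,V)$ be $|V|$ minus the number of components of this graph. Equivalently, it is the number of edges in a maximal forest. We need three properties.

**(R1)** For $g\in C(X)$ we have $r(\delta g,V)=|V|-|g(V)|$.

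**(R2)** Adding a point to $V$ does not decrease $r(\psi,V)$. If the new point is joined to a point of $V$, then $r(\psi,V)$ increases by at least $1$.

**(R3)** By compactness, every sequence of $\varepsilon$-separated sets has a subsequence $V_t$ converging to an $\varepsilon$-separated set $V$. This means that $|V_t|=|V|$ and that the points converge when suitably numbered. If also $\psi_t\to\psi$, then $r(\psi_t,V_t)\le r(\psi,V)$ for large $t$, because a nonzero value of $\psi$ stays nonzero under small changes.

Call an indexed family $(\psi_\alpha)$ of odd real functions **sparse** if
$$\sum_\alpha r(\psi_\alpha,V)\le n|V|$$
for every finite $V\subset X$. Call it **$\varepsilon$-sparse** if this holds for every $\varepsilon$-separated $V$. Informally, the points of $V$ have $n|V|$ degrees of freedom, and they satisfy at most that many independent equations.

**Lemma 1.** *Fix $p,q\ge0$ and $\varepsilon>0$. Consider all tuples $(\psi_1,\dots,\psi_p,g_1,\dots,g_q)$, where the $\psi_j$ are odd real functions and $g_k\in C(X)$. Those for which $\psi_1,\dots,\psi_p,\delta g_1,\dots,\delta g_q$ is $\varepsilon$-sparse form an open dense set.*

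*Proof.* The complement is closed by (R3).

For density, take a finite cover $U_1,\dots,U_s$ of $X$ by nonempty open sets of diameter less than $\varepsilon$, with no point in more than $n+1$ of them. Choose a subordinate partition of unity $(\rho_u)$ and points $x_u\in U_u$. Define
$$g_k'(x)=\sum_u a^k_u\,\rho_u(x),\qquad 
\psi_j'(x,y)=\sum_{u<v}b^j_{uv}\bigl(\rho_u(x)\rho_v(y)-\rho_v(x)\rho_u(y)\bigr).$$
If $a^k_u=g_k(x_u)$, $b^j_{uv}=\psi_j(x_u,x_v)$ and the cover is fine enough, these functions are as close as we like to $g_k$ and $\psi_j$.

Let $N$ be the total number of coefficients $a^k_u,b^j_{uv}$. Perturb them slightly so that they become algebraically independent over $\mathbb Q$. This can be done one coefficient at a time, since each choice has to avoid only a countable set. We show that the resulting family is $\varepsilon$-sparse.

Let $V$ be $\varepsilon$-separated. The sets $I_x=\{u:\rho_u(x)\neq0\}$, $x\in V$, are nonempty and pairwise disjoint. Let $K$ be the field generated over $\mathbb Q$ by all the numbers $\rho_u(x)$ with $x\in V$. Since $|I_x|\le n+1$ and $\sum_u\rho_u(x)=1$, the transcendence degree of $K$ is at most $n|V|$.

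Choose a maximal forest in the graph on $V$ of each $\psi'_j$ and each $\delta g'_k$. Let $r$ be the total number of their edges. Each edge gives a homogeneous linear equation over $K$ satisfied by the $N$ coefficients. These $r$ equations are linearly independent, for the following reasons.

- Different functions involve different unknowns.
- For $\psi_j'$, different edges give nonzero linear forms in disjoint sets of unknowns.
- For $\delta g_k'$, the forms $\sum_{u\in I_x}\rho_u(x)a^k_u$, $x\in V$, are independent. Hence so are their differences along the edges of a forest.

Thus $r$ of the coefficients are $K$-linear combinations of the other $N-r$. It follows that
$$N\le\operatorname{trdeg}_{\mathbb Q}K(a^k_u,b^j_{uv})\le n|V|+N-r,$$
so $r\le n|V|$. ∎

We next put the given map in general position together with a dense supply of spare functions.

**Lemma 2.** *Let $\varphi:\widetilde X\to S^{m-1}$ be equivariant. There are an odd map $\Phi=(\Phi_1,\dots,\Phi_m)$ and functions $g_1,g_2,\ldots\in C(X)$ such that:*

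1. *$\langle\Phi,\varphi\rangle>0$ on $\widetilde X$;*
2. *for every $k$, the set $\{g_l:l>k\}$ is dense in $C(X)$;*
3. *the family $\Phi_1,\dots,\Phi_m,\delta g_1,\delta g_2,\dots$ is sparse.*

*Proof.* Let $\mathcal N$ be the set of odd maps satisfying condition 1. It contains $d(x,y)\varphi(x,y)$, extended by zero to the diagonal. It is a $G_\delta$ subset of the Banach space of odd maps, since positivity on each compact set $D_{1/k}$ is an open condition.

Let $G_1,G_2,\dots$ list a countable base of nonempty open sets of $C(X)$, with each member repeated infinitely often. The space
$$P=\mathcal N\times G_1\times G_2\times\cdots$$
is nonempty and completely metrizable, and all its points satisfy conditions 1 and 2. Let $P_k\subset P$ be the set where $\Phi_1,\dots,\Phi_m,\delta g_1,\dots,\delta g_k$ is $1/k$-sparse. It is open by Lemma 1.

To see that $P_k$ is dense, take a point of $P$ and use Lemma 1 to approximate $(\Phi,g_1,\dots,g_k)$ by a tuple $(\Psi,g_1',\dots,g_k')$ giving a $1/k$-sparse family. Let $\chi:X\times X\to[0,1]$ be a symmetric continuous function equal to $1$ on $D_{1/k}$ and to $0$ outside $D_{1/(2k)}$. Replace $\Psi$ by $\Phi+\chi\cdot(\Psi-\Phi)$. This leaves $\Psi$ unchanged on $D_{1/k}$, so the family is still $1/k$-sparse. If the approximation is close enough, the new map lies in $\mathcal N$ by compactness of $D_{1/(2k)}$, and $g'_l\in G_l$ for $l\le k$.

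By Baire's theorem some point lies in every $P_k$. It satisfies condition 3, since every finite set is $1/k$-separated for all large $k$. ∎

## 3. Replacing one coordinate

Fix the sequence $g_1,g_2,\dots$ from Lemma 2. Call an odd map $\Phi:X\times X\to\mathbb R^m$ **good** if it is nonsingular and the family $\Phi_1,\dots,\Phi_m,\delta g_1,\delta g_2,\dots$ is sparse.

**Lemma 3.** *Let $\Phi$ be good and let $1\le i\le m$. There is $f\in C(X)$ such that replacing $\Phi_i$ by $\delta f$ gives a good map. The linear homotopy between the two maps consists of nonsingular maps.*

**Proof of the Theorem.** Necessity was noted in the introduction. Given $\varphi$, Lemma 2 provides a good map $\Phi$ such that $\Phi/|\Phi|$ is equivariantly homotopic to $\varphi$. Apply Lemma 3 for $i=1,\dots,m$ in turn. The result is a nonsingular map $(\delta f_1,\dots,\delta f_m)$. Nonsingularity says that $F=(f_1,\dots,f_m)$ is injective. As $X$ is compact, $F$ is an embedding. Normalizing the linear homotopies shows that $\widetilde F$ is equivariantly homotopic to $\varphi$. ∎

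**Proof of Lemma 3.**

### Step 1. Partners

Write $x\sim y$ if $\Phi_j(x,y)=0$ for all $j\ne i$. This relation is closed, reflexive and symmetric. Call $x$ and $y$ *partners* if $x\sim y$ and $x\neq y$.

*Each point has at most one partner.* Indeed, suppose that $y$ and $z$ are distinct partners of $x$. Then $V=\{x,y,z\}$ satisfies
$$\sum_{j\ne i}r(\Phi_j,V)=2(m-1)>3n,$$
contrary to sparsity. Hence $\sim$ is a closed equivalence relation whose classes have one or two points.

Write $x\succeq y$ if $x\sim y$ and $\Phi_i(x,y)\ge0$. This relation is also closed. Write $x\succ y$ if $x\sim y$ and $\Phi_i(x,y)>0$. Since $\Phi$ is nonsingular, any two partners $x,y$ satisfy exactly one of $x\succ y$ and $y\succ x$.

Call a function $h$ *monotone* if $h(x)\ge h(y)$ whenever $x\succ y$. The continuous monotone functions form a closed set $M\subset C(X)$ containing $0$.

### Step 2. Making a function monotone

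Given $g\in C(X)$, put
$$g^+(x)=\max\{g(y):x\succeq y\}.$$
The function $g^+$ is monotone and $g^+\ge g$. It is upper semicontinuous, because $\succeq$ is closed and $X$ is compact.

Call $x$ *bad* for $g$ if $g^+(x)>g(x)$. This means that $x$ has a partner $y$ with $x\succ y$ and $g(x)<g(y)$. At a point that is not bad, $g^+$ is continuous, since it is upper semicontinuous and agrees there with its continuous minorant $g$.

**Claim.** *There are functions $f_t\in M$, $t=1,2,\dots$, such that each value $f_t(z)$ is a convex combination of values $g^+(x)$ with $d(x,z)<1/t$. Consequently,*
$$f_t(z_t)\to g(z)\quad\text{whenever } z_t\to z\text{ and } z\text{ is not bad},\tag{1}$$
*and the same holds along subsequences.*

To prove this, fix $t$. For each class $c$ of $\sim$, choose open neighbourhoods $U_x$ of the points $x\in c$, of diameter less than $1/t$. If $c=\{x,y\}$ with $x\succ y$, take them so small that $\Phi_i>0$ on $U_x\times U_y$. In particular they are disjoint.

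On $U_c=\bigcup_{x\in c}U_x$, let $h_c$ be the function equal to the constant $g^+(x)$ on $U_x$. It is monotone on $U_c$. This is clear for a one-point class. For $c=\{x,y\}$ with $x\succ y$, we have $g^+(x)\ge g^+(y)$, so a violation would require $a\succ b$ with $a\in U_y$ and $b\in U_x$. But $\Phi_i(a,b)<0$ for such points.

The quotient $Y=X/{\sim}$ is compact Hausdorff. Let $\pi:X\to Y$ be the projection. The open sets $Y\setminus\pi(X\setminus U_c)$ cover $Y$. Pull back a finite partition of unity subordinate to this cover. This gives a partition of unity $(\lambda_c)$ on $X$ in which each $\lambda_c$ is constant on classes and has support in $U_c$.

Each product $\lambda_ch_c$, extended by zero, is continuous. It is also monotone: if $a\succ b$, then $\lambda_c(a)=\lambda_c(b)$, and both points lie in $U_c$ when this value is nonzero. So $f_t=\sum_c\lambda_ch_c$ proves the Claim.

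### Step 3. Choosing $f$

Fix $k\ge1$, and put
$$L=\{(x,y)\in D_{1/k}:x\succeq y\},\qquad
Q(V)=\sum_{j\ne i}r(\Phi_j,V)+\sum_{l\le k}r(\delta g_l,V).$$
Let $M_k$ be the set of $f\in M$ such that

- **(a)** $f(x)>f(y)$ for all $(x,y)\in L$;
- **(b)** $Q(V)+r(\delta f,V)\le n|V|$ for every $1/k$-separated set $V$.

The set $M_k$ is open in $M$, by compactness of $L$ and by (R3). We show below that it is dense.

Granting this, Baire's theorem gives $f\in\bigcap_kM_k$. By (b), the family stays sparse when $\Phi_i$ is replaced by $\delta f$. By (a), $\delta f$ has the same nonzero sign as $\Phi_i$ at every off-diagonal common zero of the other coordinates. So the new map, and every map in the linear homotopy, is nonsingular. This is the assertion of the lemma.

To prove density, let $h\in M$ and $\eta>0$. The two projections of $L$ to $X$ are compact, and they are disjoint by Step 1. Take a continuous $u:X\to[0,1]$ equal to $1$ on the first projection and to $0$ on the second. Then $h+\eta u/2$ satisfies (a), which is an open condition in $C(X)$. So we can choose a spare function
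$$g=g_l,\quad l>k,\qquad\text{such that } g \text{ satisfies (a) and }\ \|g-h\|<\eta .$$
Let $f_t\in M$ be the functions given by Step 2 for this $g$. We check that, for all large $t$, we have $\|f_t-h\|<\eta$ and $f_t\in M_k$.

*Distance to $h$.* Since $h^+=h$, we have $|g^+-h|\le\|g-h\|<\eta$ everywhere. The Claim and the uniform continuity of $h$ now give $\|f_t-h\|<\eta$ for large $t$.

*Condition (a).* Suppose it fails for infinitely many $t$, at pairs $(x_t,y_t)\in L$. Pass to a subsequence converging to $(x,y)\in L$. Since $x\succ y$ and $g(x)>g(y)$, neither $x$ nor $y$ is bad. By (1),
$$f_t(x_t)-f_t(y_t)\to g(x)-g(y)>0,$$
a contradiction.

*Condition (b).* Suppose it fails for infinitely many $t$, on sets $V_t$. Pass to a subsequence converging to a $1/k$-separated set $V$. Let $B$ be the set of bad points of $V$. By (1), for large $t$,
$$|f_t(V_t)|\ge|g(V\setminus B)|\ge|g(V)|-|B|.$$
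Together with (R1) and (R3), this gives
$$n|V|<Q(V_t)+r(\delta f_t,V_t)\le Q(V)+r(\delta g,V)+|B|.\tag{2}$$

Each point of $B$ has a partner. Since $g$ satisfies (a), that partner is at distance less than $1/k$ from it, and so does not belong to $V$. Distinct points have distinct partners. Adding these partners to $V$ therefore gives a set $W$ with $|W|=|V|+|B|$.

By (R2), each added point increases each of the $m-1$ numbers $r(\Phi_j,\cdot)$, $j\ne i$, by at least $1$. It decreases none of the other terms. Using (2) and $m-2\ge n$, we obtain
$$
\begin{aligned}
Q(W)+r(\delta g,W)&\ge Q(V)+r(\delta g,V)+(m-1)|B|\\
&>n|V|+(m-2)|B|\\
&\ge n|W|.
\end{aligned}
$$
Since $g=g_l$ with $l>k$, the left side is a sum over distinct members of the sparse family $\Phi_1,\dots,\Phi_m,\delta g_1,\delta g_2,\dots$. This is a contradiction.

Thus $M_k$ is dense in $M$. This completes the proof of Lemma 3 and of the Theorem. ∎

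## 4. Other forms of the criterion

### The obstruction classes

Theorems 2.2 and 4.2(a) of [MS] state the criterion in terms of two obstruction classes. Let $\overline X$ be the quotient of $\widetilde X$ by the exchange of factors.

- The *van Kampen obstruction* $\vartheta(X)\in\check H^{2n}(\overline X;\mathbb Z)$ is the Euler class of the oriented bundle $\widetilde X\times_{\mathbb Z/2}\mathbb R^{2n}\to\overline X$. Here $\mathbb Z/2$ acts on $\mathbb R^{2n}$ by $v\mapsto -v$.
- The *extraordinary van Kampen obstruction* $\Theta^m(X)$ is the cohomotopy Euler class. Give $S^m=\mathbb R^m\cup\{\infty\}$ the involution $v\mapsto-v$ and the base point $\infty$. Then $\Theta^m(X)$ is the equivariant homotopy class of the constant map $\widetilde X\to S^m$ with value $0$. It vanishes if this map is equivariantly homotopic to the constant map with value $\infty$.

**Corollary.** *Let $X$ be a compact metric space with $\dim X\le n$.*

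1. *If $n\ge3$, then $X$ embeds in $\mathbb R^{2n}$ if and only if $\vartheta(X)=0$.*
2. *If $2m\ge3n+3$, then $X$ embeds in $\mathbb R^m$ if and only if $\Theta^m(X)=0$.*

The case $n=3$ of part 1 answers [MS, Problem 2.5].

*Proof.* By the Theorem, it suffices to show that each class vanishes exactly when there is an equivariant map to the corresponding sphere. This is standard obstruction theory, which we recall.

The space $\overline X$ is separable and metrizable, and has dimension at most $2n$. So any map from $\overline X$ to a CW complex or a metrizable ANR factors, up to homotopy, through the nerve of an arbitrarily fine locally finite open cover. The nerve can be taken to have dimension at most $2n$.

(1) Equivariant maps $\widetilde X\to S^{2n-1}$ are the unit sections of the bundle, and such a section forces $\vartheta(X)=0$. Conversely, let $\vartheta(X)=0$. Factor the classifying map $\overline X\to\mathbb RP^\infty$ of the double cover through a nerve. Čech cohomology is the direct limit of the cohomology of nerves. So after refining the cover, the nerve has dimension at most $2n$ and the corresponding bundle over it has zero Euler class. On such a complex the Euler class is the only obstruction to a unit section. Pull a section back to $\overline X$.

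(2) Let $\Omega$ be the space of paths from $0$ to $\infty$ in $S^m$. It is a metrizable ANR with a free involution, so its quotient $\overline\Omega$ is also an ANR. The class $\Theta^m(X)$ vanishes exactly when there is an equivariant map $\widetilde X\to\Omega$.

The rays from the origin give an equivariant inclusion $S^{m-1}\subset\Omega$, which proves one implication. This inclusion is $(2m-3)$-connected by Freudenthal's suspension theorem, and hence so is $\mathbb RP^{m-1}\subset\overline\Omega$. An equivariant map $\widetilde X\to\Omega$ induces a map $\overline X\to\overline\Omega$. Since $2n\le 2m-3$, factoring through a nerve shows that the latter is homotopic to a map into $\mathbb RP^{m-1}$. Lifting the homotopy to the double covers gives an equivariant map $\widetilde X\to S^{m-1}$. ∎

### Quasi-embeddings

The companion criterion for quasi-embeddability (compare [MS, Theorem 4.2(b)]) needs only a small part of the proof.

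**Proposition.** *Let $X,n,m$ be as in the Theorem, and let $\varepsilon>0$. There is a map $X\to\mathbb R^m$ whose point-inverses all have diameter less than $\varepsilon$ if and only if there is an equivariant map $D_\varepsilon\to S^{m-1}$.*

*Proof.* Such a map $F$ gives the equivariant map $\widetilde F$ on $D_\varepsilon$.

Conversely, extend the given equivariant map by Tietze's theorem and take the odd part. This gives an odd map $\Phi:X\times X\to\mathbb R^m$ with no zero on $D_\varepsilon$. Suppose that its first $i-1$ coordinates already have the form $\delta f_j$. By Lemma 1 and Baire's theorem, a small perturbation keeps these properties and makes $\Phi_1,\dots,\Phi_m$ sparse.

As in Step 1, each point then has at most one partner. Hence the compact set
$$\{(x,y)\in D_\varepsilon:\ \Phi_j(x,y)=0\text{ for }j\neq i,\ \ \Phi_i(x,y)\ge 0\}$$
has disjoint projections to $X$. Take $u\in C(X)$ equal to $1$ on the first and to $0$ on the second, and replace $\Phi_i$ by $\delta u$. The new map has no zero on $D_\varepsilon$. After $m$ steps we have a map $F:X\to\mathbb R^m$ with $F(x)\ne F(y)$ for all $(x,y)\in D_\varepsilon$. ∎
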